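\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\M}{\gamma^{\text{\tiny{ID}}}}

\title{A short proof of a degree bound for identifying codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a set of vertices whose intersections with
the closed neighbourhoods are nonempty and pairwise different. Foucaud and
Perarnau proved, by probabilistic methods, that a twin-free graph with $n$
vertices, maximum degree $d\geq 3$ and no isolated vertex has an identifying
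code of size at most $n-\frac{nf^2}{103d}$, where $f$ is the proportion of
non-forced vertices. We give a short deterministic proof of a stronger
statement: whatever the value of $f$, every inclusion-minimal identifying code
has size at most $n-\frac{n}{4(d+1)}$. The proof looks at the components of a
forest that goes back to Bondy. In a second part, a closer look at the same
forest gives the bound $n-\frac{n}{d+3}$, an asymptotic form of a conjecture
of Foucaud, Klasing, Kosowski and Raspaud.
\end{abstract}

\section{Introduction}

An identifying code lets one recognise any vertex of a graph from the code
vertices that dominate it. Karpovsky, Chakrabarty and Levitin~\cite{KCL98}
introduced the notion as a model for fault diagnosis in networks. This paper is
about how many vertices can be left out of such a code when the maximum degree
is given. Its purpose is to give an elementary proof of the main theorem of
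Foucaud and Perarnau~\cite{FP12}.

Let us first fix the terminology. Graphs are finite and simple. The graph under
study is $G$, its vertex set is $V$, its order is $n$ and its maximum degree is
$d$. The \emph{closed neighbourhood} $N[v]$ consists of $v$ and its neighbours,
and always refers to $G$. A vertex $v$ \emph{dominates} the vertices of $N[v]$,
and $\gamma(G)$ is the least number of vertices that together dominate $V$.
We write $A\Delta B$ for the symmetric difference of two sets.

\begin{definition}
A set $C\subseteq V$ is an \emph{identifying code} of $G$ if the sets
$N[v]\cap C$, $v\in V$, are nonempty and pairwise different. It is
\emph{minimal} if no proper subset of it is an identifying code.
\end{definition}

Such a code exists exactly when $G$ is \emph{twin-free}, that is, when no two
vertices have the same closed neighbourhood. Its smallest possible size is then
denoted by $\M(G)$. A vertex $x$ is \emph{forced} if $N[u]\Delta N[v]=\{x\}$ for
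some $u$ and $v$, and $f(G)\leq 1$ is the proportion of vertices that are not
forced. Isolated vertices lie in every code, so, as in~\cite{FP12}, we assume
throughout that \emph{$G$ has no isolated vertex}.

Work on upper bounds has been guided by the following conjecture of Foucaud,
Klasing, Kosowski and Raspaud.

\begin{conjecture}[\cite{FKKR12}]\label{conj}
For some absolute constant $c$, all connected twin-free graphs $G$ with at least
one edge satisfy $\M(G)\leq n-\frac{n}{d}+c$.
\end{conjecture}

For triangle-free graphs, it was proved asymptotically in~\cite{FKKR12} and in
full by Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL24}. For arbitrary
graphs, the bound $n-n/\Theta(d^5)$ of~\cite{FGKNPV11} was superseded by means
of the next result.

\begin{theorem}[Foucaud and Perarnau~\cite{FP12}]\label{thm:FP}
If $G$ is twin-free and $d\geq 3$, then $\M(G)\leq n-\frac{nf(G)^2}{103d}$.
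\end{theorem}

The proof in~\cite{FP12} deletes a random set of non-forced vertices. It applies
the weighted Local Lemma to four families of bad events, plays the resulting
probability against a Chernoff bound, and optimises the parameters. A separate
study of forced vertices then yields $n-n/\Theta(d)$ for graphs of bounded
clique number and $n-n/\Theta(d^3)$ for all graphs. The latter is quoted as the
best general bound in~\cite{CFHL24}, and we know of no later improvement and of
no other proof of Theorem~\ref{thm:FP}.

\vspace{0.3cm}

We show that every minimal identifying code omits at least $\gamma(G)/4$
vertices (Theorem~\ref{thm:main}). This gives Theorem~\ref{thm:FP} at once, with
a better constant and without the factor $f(G)^2$ (Corollary~\ref{cor:FP}). With
more work, which is not needed for that purpose, we obtain
$\M(G)\leq n-\frac{n}{d+3}$ (Theorem~\ref{thm:sharp}).
Conjecture~\ref{conj} itself is not proved here. Table~\ref{tab} compares the
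bounds.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
 & \cite{FP12} & Corollary~\ref{cor:FP} & Theorem~\ref{thm:sharp}\\
\hline\hline
no forced vertex & $n-\frac{n}{103d}$ & $n-\frac{n}{4(d+1)}$ & $n-\frac{n}{d+3}$\\
\hline
all graphs & $n-\frac{n}{103d(d+1)^2}$ & $n-\frac{n}{4(d+1)}$ & $n-\frac{n}{d+3}$
\end{tabular}
\caption{Upper bounds on $\M(G)$ for twin-free graphs with $d\geq 3$}
\label{tab}
\end{table}

Our one tool is a forest with an edge for each vertex of a minimal code. The
forest is not new. It comes from Bondy's proof of his theorem on induced
subsets~\cite{B72}. It is also a spanning subgraph of the \emph{colour graph} of
Junnila, Laihonen and Miikonen~\cite{JLM26}, who use the same auxiliary vertex
as we do, in order to count vertices lying in all minimum codes. Hernando, Mora
and Pelayo~\cite{HMP17} had used a similar graph for locating-dominating sets.
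What we add is the observation that the components of this forest can be
dominated by few vertices of $G$.

\vspace{0.3cm}

Section~\ref{sec:prel} proves two known lemmas. Together with
Section~\ref{sec:main}, it forms the entire proof of Theorem~\ref{thm:FP}.
Section~\ref{sec:sharp} contains the sharper bound, and
Section~\ref{sec:constr} shows how little room is left for improvement.

\section{Preliminary results}\label{sec:prel}

We identify a subtree with its vertex set. The two \emph{sides} of an edge of a
tree are the two subtrees left when the edge is deleted. In a rooted tree, a
vertex counts among its own descendants. We start with the classical Helly
property of subtrees.

\begin{lemma}\label{lem:helly}
Let $A_1,\ldots,A_m$ be subtrees of a tree, where empty subtrees are allowed. If
no vertex lies in all of them, then $A_i\cap A_j=\emptyset$ for some $i$ and
$j$, possibly equal.
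\end{lemma}

\begin{proof}
We may assume that none is empty. Root the tree, and call the vertex of a
subtree nearest to the root its top. Take $A_i$ whose top $t$ is deepest, and
take $A_j$ avoiding $t$. The top of $A_j$ is not a descendant of $t$. As $A_j$
is connected and avoids $t$, it contains no descendant of $t$, and so it misses
$A_i$.
\end{proof}

We now build the forest. Let $C$ be a minimal identifying code of $G$, and let
$S=V\setminus C$. Take a new vertex $o\notin V$, and put
\[
I(v)=N[v]\cap C \quad (v\in V),\qquad I(o)=\emptyset .
\]
To say that $C$ is an identifying code is to say that these $n+1$ sets are
different. By minimality, deleting any $x\in C$ makes two of them equal. So for
each $x\in C$ we can choose one pair $e_x=uv$ in $V\cup\{o\}$ with
$I(u)\Delta I(v)=\{x\}$. Let $T$ be the graph on $V\cup\{o\}$ with these $|C|$
edges, and let $K_0$ be its component containing $o$.

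\begin{lemma}[after \cite{B72,JLM26}]\label{lem:forest}
The graph $T$ is a forest with $|S|+1$ components. Let $K$ be one of them and
let $x\in C$. If $e_x$ lies in $K$, then $N[x]\cap K$ is a side of $e_x$.
Otherwise $N[x]$ contains all of $K$ or none of it.
\end{lemma}

\begin{proof}
We have $v\in N[x]$ if and only if $x\in I(v)$. Hence $e_x$ is the one and only
edge of $T$ with exactly one end in $N[x]$. In particular no edge lies on a
cycle, so $T$ is a forest with $(n+1)-|C|=|S|+1$ components. The remaining
assertions follow because membership in $N[x]$ changes across $e_x$ and across
no other edge.
\end{proof}

\section{Upper bounds for minimal identifying codes}

We keep the notation of Section~\ref{sec:prel}.

\subsection{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Every minimal identifying code $C$ of a twin-free graph $G$ satisfies
$|C|\leq n-\gamma(G)/4$.
\end{theorem}

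\begin{proof}
We dominate $G$ with at most $4|S|$ vertices.

Let $K$ be one of the $|S|$ components of $T$ other than $K_0$. By
Lemma~\ref{lem:forest}, the sets $K\setminus N[x]$, $x\in C$, are subtrees of
$K$. No vertex lies in all of them, since $C$ dominates $G$. By
Lemma~\ref{lem:helly} two of them are disjoint, that is,
$K\subseteq N[x]\cup N[y]$ for some $x,y\in C$. So $2|S|$ vertices suffice to
dominate all these components.

For each $s\in S$ choose a vertex $c(s)\in I(s)$. We claim that the at most
$2|S|$ vertices $s$ and $c(s)$ dominate $K_0\setminus\{o\}$. Let
$v\in K_0\setminus\{o\}$, and let $e_x=ow$ be the first edge of the path from
$o$ to $v$ in $T$. Then $I(w)=\{x\}$, and $v\in N[x]$ because $v$ is on the same
side of $e_x$ as $w$. If $w\in S$, then $x=c(w)$ dominates $v$. If $w\in C$,
then $w\in I(w)$, so $w=x$ and all neighbours of $x$ are in $S$. As $x$ has a
neighbour, $S$ dominates all of $N[x]$, including $v$.
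\end{proof}

\begin{corollary}\label{cor:FP}
Every twin-free graph $G$ satisfies
\[
\M(G)\leq n-\frac{n}{4(d+1)}\leq n-\frac{nf(G)^2}{103d}.
\]
In particular, Theorem~\ref{thm:FP} holds.
\end{corollary}

\begin{proof}
A vertex dominates at most $d+1$ vertices, so $\gamma(G)\geq n/(d+1)$ and
Theorem~\ref{thm:main} gives the first inequality. The second holds since
$f(G)\leq 1$ and $4(d+1)\leq 103d$.
\end{proof}

The corollary also contains the bounds of~\cite{FP12} for regular graphs, for
graphs of bounded clique number and for general graphs, with no need to count
forced vertices. To find a code of this size, start from $V$ and delete
vertices, in any order, as long as an identifying code remains.

\subsection{A sharper bound}\label{sec:sharp}

The factor $4$ can be removed by using one dominating vertex per component and
counting what is left over.

\begin{theorem}\label{thm:sharp}
Every minimal identifying code $C$ of a twin-free graph $G$ satisfies
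$|C|\leq n-\frac{n}{d+3}$.
\end{theorem}

\begin{proof}
For each component $K\neq K_0$ of $T$, choose a vertex $r(K)$ by the first of
the following rules that applies.
\begin{itemize}
\item \textbf{Type A:} if $K\subseteq S$, let $r(K)$ be any vertex of $K$.
\item \textbf{Type B:} if some $y\in K\cap C$ has $e_y$ outside $K$, let
$r(K)=y$. Then $K\subseteq N[r(K)]$ by Lemma~\ref{lem:forest}.
\item \textbf{Type C:} otherwise, let $r(K)$ be a vertex $x\in C$ maximising
$|N[x]\cap K|$.
\end{itemize}
Let $W$ be the set of vertices of $C$ dominated by no $r(K)$. Then
$n\leq (d+1)|S|+|S|+|W|$, so it is enough to prove that
$|W\cap K|\leq|S\cap K|$ for every component $K$.

Fix a component $K$ meeting $W$. It is either $K_0$ or of type C. No $N[x]$ with
$x\in C$ contains $K$, in the first case because $o\in K$, and in the second
because $N[r(K)]$ does not. By Lemma~\ref{lem:forest},
\begin{equation}\label{eq:closed}
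\text{if $x\in C$ and $N[x]$ meets $K$, then $e_x$ lies in $K$.}
\end{equation}

We define a rooted subtree $R$ containing $W\cap K$. If $K=K_0$, let $R=K$, with
root $u=o$. Otherwise let $R=K\setminus N[r(K)]$. This is a side of $e_{r(K)}$,
and its root $u$ is the end of that edge in $R$. Write $D(v)$ for the set of
descendants of $v$ in $R$. Then
\begin{equation}\label{eq:down}
\text{if $e_x$ joins $v\in R\setminus\{u\}$ to its parent, then
$N[x]\cap K=D(v)$.}
\end{equation}
Indeed, the other side $K\setminus D(v)$ of $e_x$ either contains $o$ or
strictly contains $N[r(K)]\cap K$, so it cannot be $N[x]\cap K$.
By~\eqref{eq:down}, each step down $R$ adds a vertex to the set $I(\cdot)$.
Thus $I(v)\subseteq I(v')$ whenever $v'\in D(v)$.

\begin{claim}\label{clm:A}
If $w\in W\cap K$, then $N[w]\subseteq K$.
\end{claim}

Suppose that $N[w]$ meets another component $K'$. By~\eqref{eq:closed}, $e_w$
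lies in $K$, so $K'\subseteq N[w]$ and $K'\neq K_0$. Since $r(K')$ does not
dominate $w$, it is not in $K'$, so $K'$ is of type C. Hence $K'$ contains a
vertex $y\in C$ with $e_y$ in $K'$. But $w\in N[y]\cap K$, which
contradicts~\eqref{eq:closed}.

\begin{claim}\label{clm:B}
If $w\in W\cap K$ and $w\neq u$, then $I(w)\subseteq D(w)$, and no proper
ancestor of $w$ is in $C$.
\end{claim}

Let $e_x$ join $w$ to its parent. Then $x\in I(w)\subseteq K$ by
Claim~\ref{clm:A}, so $x\in N[x]\cap K=D(w)$. Therefore
$I(w)\subseteq I(x)\subseteq N[x]$, which gives
$I(w)\subseteq N[x]\cap K=D(w)$. An ancestor $v\in C$ of $w$ satisfies
$v\in I(v)\subseteq I(w)\subseteq D(w)$, so $v=w$. This proves the claim.

\vspace{.2cm}

\textbf{Case 1:} $u\in C$. Then $o\notin K$, and $W\cap K=\{u\}$ by
Claim~\ref{clm:B}. The tree $K$ has $|K|-1$ edges, so $|K\cap C|\leq|K|-1$
by~\eqref{eq:closed}. Hence $K$ contains a vertex of $S$, as required.

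\vspace{.2cm}

\textbf{Case 2:} $u\notin C$. By Claim~\ref{clm:B}, the sets $D(w)$,
$w\in W\cap K$, are pairwise disjoint. We assign to each such $w$ a vertex
$s(w)\in S\cap K$. If the parent of $w$ is not $o$, it is in $S$ by
Claim~\ref{clm:B}, and we call it $s(w)$. If the parent is $o$, then
$I(w)=\{w\}$ and $e_w=ow$, and we let $s(w)$ be any neighbour of $w$ in $G$.
This neighbour is in $S$, and it is in $D(w)$ by Claim~\ref{clm:A}
and~\eqref{eq:down}.

Suppose that $s(w)=s(w')=s$ with $w\neq w'$. If $s\in D(w)$, then $s$ can
neither lie in $D(w')$ nor be the parent of $w'$, as $D(w)$ and $D(w')$ are
disjoint. So $s\notin D(w)$, and likewise $s\notin D(w')$. Thus $s$ is the
parent of both vertices, and
\[
\emptyset\neq I(s)\subseteq I(w)\cap I(w')\subseteq D(w)\cap D(w'),
\]
a contradiction. The assignment is therefore injective, and
$|W\cap K|\leq|S\cap K|$.
\end{proof}

\section{An extremal construction}\label{sec:constr}

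The following known graphs show that Theorem~\ref{thm:sharp} is nearly best
possible.

\begin{construction}[\cite{CHL07}]
For even $d\geq 2$, let $H_d$ be the complete graph on $d+2$ vertices with the
edges of a perfect matching removed.
\end{construction}

The graph $H_d$ is $d$-regular and twin-free. If $\bar v$ denotes the vertex
matched to $v$, then $N[\bar u]\Delta N[\bar v]=\{u,v\}$ for all $u\neq v$, so
an identifying code omits at most one vertex of $H_d$. Any disjoint union $G$ of
copies of $H_d$ thus has $\M(G)\geq n-\frac{n}{d+2}$. For even $d$, the
denominator $d+3$ in Theorem~\ref{thm:sharp} therefore cannot be lowered below
$d+2$. For connected graphs it cannot be lowered below $d$, since arbitrarily
large connected graphs with $\M(G)=n-\frac{n}{d}$ are described in~\cite{FP12}.

\end{document}
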